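\documentclass[11pt,leqno]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Cpt}{\mathfrak{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Mackey Embedding as a Homotopy Equivalence]{The Mackey Embedding as a Homotopy Equivalence and a Splitting of the Regular Representation}
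\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a noncompact real reductive group. We prove that the Mackey embedding, from the $C^*$-algebra of the Cartan motion group into the reduced $C^*$-algebra of $G$, becomes a homotopy equivalence upon tensoring with the compact operators if and only if $G$ has no discrete series. We then use this to show that the same condition is necessary and sufficient for the stabilized regular representation $C^*(G)\to C^*_r(G)$ to have a $*$-homomorphic section. Both conclusions therefore hold for all complex groups. After a single suspension they hold for all real reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

Mackey \cite{Mackey75} proposed that the tempered dual of a real reductive group $G$ should closely resemble the unitary dual of its Cartan motion group
\[
G_0=K\ltimes(\lie g/\lie k).
\]
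The resemblance has since been made precise in two ways. There is a bijection between the two duals, constructed by Higson \cite{Higson08} for complex groups and by Afgoustidis \cite{Afg21} in general. And there is an isomorphism between the $K$-theory groups of $C^*(G_0)$ and $C^*_r(G)$, which is one form of the Connes--Kasparov isomorphism \cite{BCH94}.

Higson and Rom\'an \cite{HR20} found that for complex groups both come from a single $*$-homomorphism, the \emph{Mackey embedding}
\[
\alpha\colon C^*(G_0)\longrightarrow C^*_r(G).
\]
Clare, Higson and Rom\'an \cite{CHR25} extended the construction to real groups, and Afgoustidis and Clare \cite{AC26} proved that $\alpha$ is a stratified equivalence.

These results compare the two algebras one stratum at a time, or through $K$-theory. The aim of this paper is to compare them as whole $C^*$-algebras, by asking whether there is a $*$-homomorphism in the other direction that inverts $\alpha$ up to homotopy. The answer turns out to have a consequence for the full unitary dual.

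A small example shows what is involved. For $G=SL(2,\C)$, let $\pi_n$ be the principal series representation with continuous parameter $0$ whose lowest $K$-type is the representation $V_n$ of highest weight $n$. Then $V_n=\pi_n-\pi_{n+2}$ on $K$, and an inverse to $\alpha$ has to give a meaning to the minus sign. Up to homotopy this can be done, because $\pi_{n+2}$ can be moved off to infinity in the tempered dual. A discrete series representation cannot be moved at all. Our first theorem says that there is no other obstacle. We write $\Cpt$ for the compact operators on $\ell^2$, and a homotopy always means a pointwise norm-continuous path of $*$-homomorphisms.

\begin{theorem*}
For a noncompact real reductive group $G$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $G$ has no discrete series.
\item $\alpha\otimes\id\colon C^*(G_0)\otimes\Cpt\to C^*_r(G)\otimes\Cpt$ is a homotopy equivalence.
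\item $C^*(G_0)\otimes\Cpt$ and $C^*_r(G)\otimes\Cpt$ are homotopy equivalent.
\end{enumerate}
\end{theorem*}

See Theorem~\ref{thm-homotopy}. So when $G$ has no discrete series, $\alpha\otimes\id$ induces an isomorphism under every homotopy-invariant functor, with no exactness or periodicity required. For instance, it puts the homotopy classes of homomorphisms from the two algebras into $C_0(Y,\Cpt)$ in bijection, for every locally compact space $Y$. This is a Mackey correspondence for continuous families of representations. It carries more information than $K$-theory does; see Remark~\ref{rem-complex}.

The condition in (i) has appeared before in the work of Dadarlat and Pennig \cite{DP17} on connectivity of group $C^*$-algebras. For the groups that they treat, the unsuspended $E$-theory of Dadarlat and Loring \cite{DL94} then inverts $\alpha$ by an asymptotic morphism. Our inverse is an actual $*$-homomorphism, and we need this for our second theorem, which concerns the regular representation
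\[
q\colon C^*(G)\longrightarrow C^*_r(G).
\]
Denote by $C^*_{\mathrm{cts}}(G)$ the direct summand of $C^*_r(G)$ that is complementary to the discrete series.

\begin{theorem*}
For every real reductive group $G$ there is a $*$-homomorphism
\[
s\colon C^*_{\mathrm{cts}}(G)\otimes\Cpt\longrightarrow C^*(G)\otimes\Cpt
\]
whose composition with $q\otimes\id$ is the inclusion into $C^*_r(G)\otimes\Cpt$. If $G$ is noncompact, then $q\otimes\id$ has a $*$-homomorphic section if and only if $G$ has no discrete series.
\end{theorem*}

See Theorems~\ref{thm-section} and \ref{thm-no-section}. Thus for every connected complex reductive group, and for $SL(n,\R)$ with $n\ge3$, the stabilized full $C^*$-algebra is a semidirect product of its tempered and nontempered parts. Composition with $s$ is a continuous retraction of unitary representations onto tempered representations. The proof requires no classification of the unitary dual, and property~(T) is no obstacle. Discrete groups behave quite differently. The simple algebra $C^*_r(F_2)\otimes\Cpt$, for example, has no nonzero homomorphism into $C^*(F_2)\otimes\Cpt$, since $C^*(F_2)$ is residually finite-dimensional.

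The group $G\times\R^\times$ never has discrete series, and $C^*(\R^\times)\cong C_0(\R)\oplus C_0(\R)$. Applying the two theorems to this group and passing to a direct summand, we obtain:

\begin{theorem*}
Let $G$ be any real reductive group. After tensoring with $C_0(\R)\otimes\Cpt$, the Mackey embedding becomes a homotopy equivalence and the regular representation acquires a $*$-homomorphic section.
\end{theorem*}

Our starting point is the stratification by the imaginary part of the infinitesimal character that was used by Bradd, Higson and Yuncken \cite{BHY24}, following Vogan \cite{Vogan00}. In Section~\ref{sec-structure} we record how the strata are glued together, and in Section~\ref{sec-embedding} we describe $\alpha$ in those terms. The homotopy inverse is constructed in Section~\ref{sec-homotopy}. In Section~\ref{sec-section} it is corrected near the tempered dual to give an exact section.

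We should say what is not achieved here. Higson and Rom\'an asked for a conceptual explanation of the Mackey bijection. Vogan's theorem on lowest $K$-types is an input to our argument, so we strengthen the Mackey analogy without giving an independent explanation of it. Our method also says nothing about the Baum--Connes conjecture with coefficients.

\section{Group C*-Algebras over the Weyl Chamber}
\label{sec-structure}

By a \emph{real reductive group} we mean the group of real points of a connected reductive algebraic group over $\R$. This includes the connected complex reductive groups. Fix a Cartan decomposition $\lie g=\lie k\oplus\lie s$ and an Iwasawa decomposition $G=KAN$, and let $S$ be the set of simple restricted roots. For $I\subseteq S$, let $P_I=M_IA_IN_I$ be the standard parabolic subgroup with $\lie a_I=\bigcap_{\gamma\in I}\ker\gamma$, and put $K_I=K\cap M_I$. An invariant form lets us regard $\lie a_I^*\subseteq\lie a^*\subseteq\lie s^*$. All homomorphisms of $C^*$-algebras will be $*$-homomorphisms.

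\subsection{Diagrams of C*-algebras}

For $\nu\in\lie a^*$ and $\gamma\in S$ put $\nu_\gamma=\langle\nu,\gamma\rangle$. These numbers, together with the restriction of $\nu$ to $\lie a_S$, are linear coordinates on $\lie a^*$. The closed faces of the dominant chamber are the cones
\[
C_I=\{\,\nu : \nu_\gamma=0\text{ for }\gamma\in I,\ \ \nu_\gamma\ge0\text{ for }\gamma\notin I\,\}\subseteq\lie a_I^* .
\]
We write $\partial C_J=\bigcup_{I\supsetneq J}C_I$ and $C_J^\circ=C_J\setminus\partial C_J$.

\begin{definition}
A \emph{diagram} $\cX$ consists of $C^*$-algebras $\cX_I$ for $I\subseteq S$, and homomorphisms $r_{JI}\colon\cX_I\to\cX_J$ for $J\subseteq I$, with $r_{II}=\id$ and $r_{LJ}r_{JI}=r_{LI}$. Its \emph{realization} is the $C^*$-algebra
\[
|\cX|=\Bigl\{\,f\in\bigoplus_I C_0(C_I,\cX_I) : f_J(\nu)=r_{JI}f_I(\nu)\text{ for }J\subseteq I,\ \nu\in C_I\,\Bigr\}.
\]
\end{definition}

\begin{lemma}
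\label{lem-spectrum}
The irreducible representations of $|\cX|$ are, up to equivalence and without repetition, the maps $f\mapsto x(f_I(\nu))$, where $\nu\in C_I^\circ$ and $x\in\widehat{\cX}_I$.
\end{lemma}

\begin{proof}
The algebra $C_0(C_\emptyset)$ acts centrally and nondegenerately on $|\cX|$, so each irreducible representation factors through the fiber at a unique point $\nu$. Say $\nu\in C_I^\circ$. An element $f$ vanishes in this fiber if and only if $f_I(\nu)=0$, so it remains to show that $f\mapsto f_I(\nu)$ is onto $\cX_I$. Choose $h\in C_c(C_\emptyset)$ with $h(\nu)=1$ that vanishes on every $C_L$ with $L\not\subseteq I$. Given $b\in\cX_I$, put $f_J=h\cdot r_{JI}(b)$ for $J\subseteq I$, and $f_J=0$ otherwise.
\end{proof}

We shall use the Stone--Weierstrass theorem in the following form \cite[Sec.\,11.1]{Dixmier77}. A homomorphism into a liminal $C^*$-algebra is surjective if composition with it preserves both irreducibility and inequivalence of irreducible representations. For example, a surjective morphism $\cX\to\cY$ of diagrams of liminal algebras induces a surjection $|\cX|\to|\cY|$.

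\subsection{Results from representation theory}

If $\sigma$ is a unitary representation of $M_I$ and $\nu\in\lie a_I^*$, then we realize
\[
\pi_{I,\sigma,\nu}=\Ind_{P_I}^G\sigma\otimes e^{i\nu}
\]
on the space $(L^2(K)\otimes H_\sigma)^{K_I}$, which does not depend on $\nu$. Following Afgoustidis, we call a representation \emph{tempiric} if it is irreducible and tempered and has real infinitesimal character.

\begin{theorem}[{\cite[Thm.\,16.10]{Knapp86}, \cite[Cor.\,3.5]{Vogan00}; see also \cite[Sec.\,2]{BHY24}}]
\label{thm-reduction}
If $\nu\in C_I^\circ$ and $\sigma$ is an irreducible unitary representation of $M_I$ with real infinitesimal character, then $\pi_{I,\sigma,\nu}$ is irreducible. It is tempered if and only if $\sigma$ is. Every irreducible unitary representation of $G$ arises from exactly one triple $(I,[\sigma],\nu)$. \qed
\end{theorem}

Mackey's classification for $G_0$ has the same form. The representations
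\[
\varrho_{I,\tau,\nu}=\Ind_{K_I\ltimes\lie s}^{K\ltimes\lie s}\tau\otimes e^{i\nu}
\]
with $\tau\in\widehat K_I$ and $\nu\in C_I^\circ$ list the unitary dual of $G_0$ without repetition.

The \emph{height} of a $K$-type with highest weight $\mu$ is $\|\mu+2\rho_K\|$. Only finitely many $K$-types have height below a given bound. The \emph{lowest $K$-types} of a representation are those of least height.

\begin{theorem}
\label{thm-vogan}
Let $I\subseteq S$.
\begin{enumerate}[\rm (i)]
\item \textup{(Vogan \cite{Vogan81}, \cite[Thm.\,1.2]{Vogan07})} Each tempiric representation of $M_I$ has a unique lowest $K_I$-type, which has multiplicity one. Each $\tau\in\widehat K_I$ is the lowest $K_I$-type of exactly one tempiric representation $\sigma_\tau$.
\item \textup{(Afgoustidis \cite{Afg21})} The Mackey bijection $\varrho_{I,\tau,\nu}\leftrightarrow\pi_{I,\sigma_\tau,\nu}$ preserves lowest $K$-types. \qed
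\end{enumerate}
\end{theorem}

We also need the following standard facts; see \cite{Knapp86,CCH16,BHY24}.
\begin{enumerate}[\rm (a)]
\item The algebra $C^*(M_I)$ is liminal and its irreducible representations are admissible. The infinitesimal character is a continuous, finite-to-one function on its spectrum.
\item Unitary parabolic induction with continuous parameter $0$ preserves finite length, temperedness and infinitesimal character.
\item Discrete series representations are tempiric, and each one contributes a direct summand $\Cpt(H_\pi)$ to the reduced $C^*$-algebra.
\item Every tempiric representation of $G$ is a summand of some $\pi_{J,\delta,0}$, with $\delta$ in the discrete series of $M_J$.
\end{enumerate}

\begin{lemma}
\label{lem-no-tempered}
If $\sigma$ is a nontempered irreducible unitary representation of $M_J$, then $\pi_{J,\sigma,0}$ has no tempered irreducible summand. The same is true of induction from $M_J$ to $M_I$, for $J\subseteq I$.
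\end{lemma}

\begin{proof}
We use Casselman's criterion \cite{CM82}, \cite[Ch.\,5]{Wallach88}. An irreducible unitary representation with Harish-Chandra module $V$ is tempered if and only if, for each weight $\mu$ of $\lie a$ in $V/\lie nV$, the functional $\operatorname{Re}\mu-\rho$ is a nonnegative combination of simple roots.

Suppose that $V$ is tempered and embeds in $\pi_{J,\sigma,0}$. Evaluation at the identity maps $V/\lie n_JV$ onto $V_\sigma\otimes e^{\rho_J}$. So if $\mu'$ is a weight of $V_\sigma/(\lie n\cap\lie m_J)V_\sigma$, then $\mu'+\rho_J$ is a weight of $V/\lie nV$. The functional
\[
\operatorname{Re}\mu'+\rho_J-\rho=\operatorname{Re}\mu'-\rho_{M_J}
\]
lies in the span of $J$, and so it is a nonnegative combination of the roots in $J$. Hence $\sigma$ is tempered. The proof for $M_I$ is identical.
\end{proof}

\subsection{The three group C*-algebras}

Let $R_I$ be the quotient of $C^*(M_I)$ whose spectrum is the closed set of representations with real infinitesimal character. Let $T_I$ be the further quotient whose spectrum is the set of tempiric representations. By Theorem~\ref{thm-vogan}(i), each $K_I$-type occurs in only finitely many of the latter. So $T_I$ has discrete spectrum, and it is a $c_0$-direct sum of algebras of compact operators.

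For $R$ equal to any of $C^*(K_I)$, $R_I$ or $T_I$, put
\[
\Ind R=e\bigl(\Cpt(L^2(K))\otimes R\bigr)e ,
\]
where the projection $e$ is the average over $m\in K_I$ of right translation by $m$ tensored with the multiplier $m$ of $R$. A representation $\sigma$ of $R$ determines a representation of $\Ind R$ on $(L^2(K)\otimes H_\sigma)^{K_I}$. This gives a bijection on spectra, since $e$ is full. Define
\[
\cA_I=\Ind C^*(K_I),\qquad \cD_I=\Ind R_I,\qquad \cB_I=\Ind T_I .
\]

\begin{theorem}
\label{thm-structure}
These algebras form diagrams, and the representations $\varrho_{I,\tau,\nu}$ and $\pi_{I,\sigma,\nu}$ with $\nu\in C_I$ define isomorphisms
\[
C^*(G_0)\cong|\cA|,\qquad C^*(G)\cong|\cD|,\qquad C^*_r(G)\cong|\cB| .
\]
The regular representation is induced by the quotient maps $\cD_I\to\cB_I$.
\end{theorem}

\begin{proof}
For $f\in C_c^\infty(G)$, the operator $\pi_{I,\sigma,\nu}(f)$ has integral kernel
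\begin{equation}
\label{eq-kernel}
(k,k')\longmapsto\int_{M_I\times A_I\times N_I}f(k\,man\,k'^{-1})\,a^{i\nu+\rho_I}\sigma(m)\;dm\,da\,dn .
\end{equation}
This is the image of a continuous function from $K\times K$ to
\[
C^*(M_I\times A_I)\cong C_0(\lie a_I^*,C^*(M_I)).
\]
We therefore obtain homomorphisms $f\mapsto f_I$ from $C^*(G)$ to $C_0(C_I,\cD_I)$. If $\nu\in C_I^\circ$, then $f\mapsto f_I(\nu)$ is onto $\cD_I$, by Theorem~\ref{thm-reduction} and the Stone--Weierstrass theorem.

Let $J\subseteq I$ and $\sigma'\in\widehat R_J$. The representation $\sigma=\Ind_{P_J\cap M_I}^{M_I}\sigma'\otimes1$ factors through $R_I$. Induction in stages for $K_J\subseteq K_I\subseteq K$ gives a unitary
\[
(L^2(K)\otimes H_{\sigma'})^{K_J}\cong(L^2(K)\otimes H_\sigma)^{K_I},
\]
and this one unitary intertwines $\pi_{J,\sigma',\nu}$ with $\pi_{I,\sigma,\nu}$ for all $\nu\in C_I$. So $\cD_I$ acts on the left-hand space. Letting $\sigma'$ vary, we obtain a homomorphism $r_{JI}$ from $\cD_I$ into the product of the algebras of bounded operators on these spaces, such that
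\[
r_{JI}f_I(\nu)=f_J(\nu)\qquad(f\in C^*(G),\ \nu\in C_I).
\]
Every element of $\cD_I$ has the form $f_I(\nu)$. It follows that $r_{JI}$ takes values in $\cD_J$, and that $r_{LJ}r_{JI}=r_{LI}$. By Lemma~\ref{lem-spectrum} and Theorem~\ref{thm-reduction}, the resulting homomorphism $C^*(G)\to|\cD|$ induces a bijection on irreducible representations, and so it is an isomorphism.

Since induction preserves temperedness, the maps $r_{JI}$ descend to $\cB$. The spectrum of the quotient $|\cB|$ of $|\cD|$ is the tempered dual, so $|\cB|\cong C^*_r(G)$. The argument for $G_0$ is the same as that for $C^*(G)$, with $\Ind_{K_J}^{K_I}$ in place of parabolic induction and Mackey's classification in place of Theorem~\ref{thm-reduction}.
\end{proof}

\section{Scaling Automorphisms and the Embedding}
\label{sec-embedding}

\subsection{Restriction to the maximal compact subgroup}

\begin{lemma}
The natural homomorphism from $C^*(K_I)$ into the multiplier algebra of $R_I$ takes values in $R_I$.
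\end{lemma}

\begin{proof}
Let $p_\tau$ be the isotypical projection for $\tau\in\widehat K_I$. The Laplacian of $M_I$ is $\Delta=-\Omega+2\Omega_K$, where $\Omega$ and $\Omega_K$ are the Casimir elements for $M_I$ and $K_I$. In a representation with real infinitesimal character $\lambda$ we have $\Omega=\|\lambda\|^2-c$ for a fixed constant $c$. So $\Delta\le c_\tau$ on the range of $p_\tau$, where $c_\tau$ depends only on $\tau$. The heat kernel $h=e^{-\Delta}$ lies in $L^1(M_I)$, and
\[
0\le p_\tau\le e^{c_\tau}p_\tau hp_\tau
\]
in the multiplier algebra of $R_I$. Hence $p_\tau\in R_I$.
\end{proof}

We obtain homomorphisms $\cA_I\to\cD_I\to\cB_I$. They commute with the maps $r_{JI}$, because the restriction to $K_I$ of $\Ind_{P_J\cap M_I}^{M_I}\sigma'\otimes1$ is $\Ind_{K_J}^{K_I}\sigma'$. So they induce homomorphisms
\[
\widetilde\alpha\colon C^*(G_0)\longrightarrow C^*(G)
\qquad\text{and}\qquad
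\alpha=q\circ\widetilde\alpha\colon C^*(G_0)\longrightarrow C^*_r(G).
\]
We use the same letters for the morphisms of diagrams. By construction,
\begin{equation}
\label{eq-composition}
\pi_{I,\sigma,\nu}\circ\widetilde\alpha=\varrho_{I,\sigma|_{K_I},\nu}\qquad(\sigma\in\widehat R_I,\ \nu\in C_I).
\end{equation}

\subsection{Limit formula}

We need to compare $\alpha$ with the embeddings in \cite{HR20,CHR25}. Let $\{C^*_r(G_t)\}$ be the deformation field of those papers, and let $\lambda_t\colon C^*_r(G_t)\to C^*_r(G)$ be the canonical isomorphism for $t>0$.

\begin{definition}
A homomorphism $\alpha'\colon C^*(G_0)\to C^*_r(G)$ is a \emph{Mackey embedding} if there is a pointwise continuous family of automorphisms $\alpha'_t$ of $C^*_r(G)$, for $0<t\le1$, such that $\alpha'_1=\id$ and
\[
\alpha'(f_0)=\lim_{t\to0}\alpha'_t(\lambda_t(f_t))
\]
for every continuous section $\{f_t\}$.
\end{definition}

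\begin{lemma}
The homomorphism $\alpha$ is a Mackey embedding, and any two Mackey embeddings are homotopic.
\end{lemma}

\begin{proof}
Define $(\alpha_tf)_I(\nu)=f_I(t^{-1}\nu)$ for $f\in|\cB|$. We follow the computation in \cite[Sec.\,5]{HR20}. It suffices to treat sections given by left and right $K$-finite, smooth, compactly supported functions on the deformation space. Only finitely many $\sigma$ and finitely many $K$-types then contribute. So it suffices to prove convergence of matrix coefficients, uniformly in $\nu$.

After a change of variables in \eqref{eq-kernel}, the kernel of $\pi_{I,\sigma,t^{-1}\nu}(\lambda_t(f_t))$ is
\[
\int f_t\bigl(k\,m\,e^{tZ}e^{tX}e^{tY}k'^{-1}\bigr)\,\sigma(me^{tZ})\,e^{i\nu(X)}j(tZ,tX)\;dm\,dZ\,dX\,dY .
\]
Here $m\in K_I$, $Z\in\lie m_I\cap\lie s$, $X\in\lie a_I$ and $Y\in\lie n_I$, and $j$ is smooth. The first factor extends to a smooth and compactly supported function of all the variables, including $t$. Its value at $t=0$ is $f_0(k\,(m,W)\,k'^{-1})$, where $W$ is the projection of $Z+X+Y$ to $\lie s$. Since $\nu(W)=\nu(X)$, the kernel converges strongly to that of $\varrho_{I,\sigma|_{K_I},\nu}(f_0)$, uniformly in $\nu$, $k$ and $k'$. In view of \eqref{eq-composition}, this proves the first assertion.

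If $\alpha'$ is a second Mackey embedding, then $\alpha'_t\alpha_t^{-1}\alpha$ equals $\alpha$ at $t=1$. It converges to $\alpha'$ as $t\to0$, because $\|\alpha_t^{-1}\alpha(f_0)-\lambda_t(f_t)\|\to0$.
\end{proof}

\section{Construction of a Homotopy Inverse}
\label{sec-homotopy}

\subsection{Spaces of homomorphisms}

For separable $C^*$-algebras $E$ and $X$, let $\cH(E,X)$ be the space of homomorphisms $E\to X\otimes\Cpt$, with the topology of pointwise norm convergence and with $0$ as base point. Direct sum makes it a homotopy-commutative and homotopy-associative $H$-space. So
\[
[E,X]=\pi_0\cH(E,X)
\]
is an abelian monoid. Let $\iota\colon X\to X\otimes\Cpt$ be the inclusion given by a rank-one projection.

\begin{definition}
We say that $E$ is \emph{grouplike} if $[E,c_0]$ is a group, where $c_0=C_0(\mathbb N)$.
\end{definition}

If $E$ is grouplike, then $[E,X]$ is a group whenever $X$ is a separable $c_0$-direct sum of algebras of compact operators, since $X\otimes\Cpt$ is isomorphic to a direct summand of $c_0\otimes\Cpt$.

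\begin{lemma}
\label{lem-one-face}
Let $X$ and $Y$ be separable $c_0$-direct sums of algebras of compact operators, and suppose that $\varphi\colon X\to Y$ induces an isomorphism on $K_0$. If $E$ is grouplike, then $\varphi_*\colon\cH(E,X)\to\cH(E,Y)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Every positive group homomorphism between the $K_0$-groups of such algebras is induced by a homomorphism between their stabilizations, and the latter is unique up to homotopy. Indeed, each component with values in $\Cpt$ is determined up to conjugation by isometries by its multiplicities. The isometries of $\ell^2$ are path-connected in the strong topology, and conjugating by them does not change norms, so the homotopies for the components assemble.

Write the inverse of $K_0(\varphi)$ as a difference of two positive homomorphisms, and realize these by $\psi^\pm\colon Y\otimes\Cpt\to X\otimes\Cpt$. Writing $\varphi$ for $\varphi\otimes\id$, we have
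\[
\varphi\psi^+\simeq\id\oplus\,\varphi\psi^-
\qquad\text{and}\qquad
\psi^+\varphi\simeq\id\oplus\,\psi^-\varphi .
\]
For every $n\ge0$, the sets $\pi_n\cH(E,X)$ and $\pi_n\cH(E,Y)$ at the base point are abelian groups under direct sum. For $n=0$ this is the hypothesis on $E$. The two homotopies show that $\varphi_*$ is bijective on these groups, with inverse $\psi^+_*-\psi^-_*$. Other base points are handled by translation in the $H$-spaces.
\end{proof}

\begin{lemma}
\label{lem-gluing}
Let $\cX\to\cY$ be a morphism of diagrams such that each $\cX_I\to\cY_I$ is as in Lemma~\textup{\ref{lem-one-face}}. If $E$ is grouplike, then the map
\[
[E,|\cX|]\longrightarrow[E,|\cY|]
\]
is a bijection.
\end{lemma}

\begin{proof}
We have $|\cX|\otimes\Cpt=|\cX\otimes\Cpt|$. So $\cH(E,|\cX|)$ is the space of compatible families of based maps $C_I^+\to\cH(E,\cX_I)$, where $+$ denotes one-point compactification.

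Build this space by adjoining the subsets $J\subseteq S$ one at a time, larger subsets first. Each step is the pullback, to the space already built, of the restriction map
\[
\operatorname{Map}_*\bigl(C_J^+,\cH(E,\cX_J)\bigr)\longrightarrow
\operatorname{Map}_*\bigl((\partial C_J)^+,\cH(E,\cX_J)\bigr).
\]
This is a fibration, because $(C_J^+,(\partial C_J)^+)$ is a finite CW pair. By Lemma~\ref{lem-one-face}, both its total space and its base map by weak equivalences to their counterparts for $\cY$. Pullbacks of fibrations preserve weak equivalences. So by induction $\cH(E,|\cX|)\to\cH(E,|\cY|)$ is a weak equivalence.
\end{proof}

By a \emph{height projection} we mean the sum $p\in C^*(K)$ of the isotypical projections for all $K$-types whose height is at most some given bound. It determines compatible projections in $\cA_I$, $\cD_I$ and $\cB_I$, and hence diagrams $p\cA p$, $p\cD p$ and $p\cB p$. Their realizations are the corners $pC^*(G_0)p$, $pC^*(G)p$ and $pC^*_r(G)p$.

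\begin{lemma}
\label{lem-triangular}
Lemma~\textup{\ref{lem-gluing}} applies to $\alpha\colon\cA\to\cB$, and to $\alpha\colon p\cA p\to p\cB p$ for every height projection $p$.
\end{lemma}

\begin{proof}
The map $K_0(\cA_I)\to K_0(\cB_I)$ sends $\tau$ to $\sum_\sigma[\sigma|_{K_I}:\tau]\,\sigma$. Index the tempiric representations as $\sigma_\tau$. By Theorem~\ref{thm-vogan}(i) the matrix is unitriangular with respect to height. Since sets of bounded height are finite, it is invertible over $\mathbb Z$.

For the corners we keep those $\tau$ and $\sigma$ whose inductions to $K$ are not annihilated by $p$. By Theorem~\ref{thm-vogan}(ii), we keep $\tau$ if and only if we keep $\sigma_\tau$. The resulting finite principal submatrix is again unitriangular.
\end{proof}

\subsection{Moving representations to infinity}

\begin{lemma}
\label{lem-grouplike}
The algebra $C^*_{\mathrm{cts}}(G)$ is grouplike, and so is $pC^*_{\mathrm{cts}}(G)p$ for every height projection $p$. If $G$ has no discrete series, then $C^*(G_0)$ is grouplike.
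\end{lemma}

\begin{proof}
Let $E$ be one of these algebras. Regard it as a subalgebra of $C^*_r(G)$, using $\alpha$ in the last case. A homomorphism $\phi\colon E\to c_0\otimes\Cpt$ is a sequence of representations $\phi_n$ whose direct sum takes values in the compact operators. Apart from a zero summand, each $\phi_n$ is a direct sum of irreducible representations. List all these summands, for all $n$, by their parameters $(I_j,x_j,\nu_j)$, where $x_j$ is either a tempiric representation or a $K_{I_j}$-type.

We claim that the list is \emph{proper}, in the following sense: for fixed $I$, $x$ and $R$, only finitely many $j$ satisfy $I_j=I$, $x_j=x$ and $\|\nu_j\|\le R$. To see this, extend $\phi$ by zero over the discrete series summand, if there is one. Suppose that the pair $(I,x)$ occurs in the list. The representations with parameters $(I,x,\nu)$, for $\nu\in C_I$ and $\|\nu\|\le R$, then form a compact and continuous family of nonzero representations. So there is a positive element that has norm at least $1$ in all of them. Its image under $\bigoplus\phi_n$ is compact, which proves the claim.

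The $j$th summand is contained in the restriction to $E$ of $\pi_{I_j,\sigma_j,\nu_j}$. Here $\sigma_j=x_j$ in the first two cases, while $\sigma_j=\sigma_{x_j}$ in the last case, by \eqref{eq-composition}.

If $C_{I_j}=\{0\}$, then $\sigma_j$ is a tempiric representation of $G$ itself, and by hypothesis it is not in the discrete series. By fact (d) it is a summand of some $\pi_{J,\delta,0}$ with $J\ne S$, and we replace the $j$th triple by $(J,\delta,0)$. Since $\pi_{J,\delta,0}$ has finite length, the list remains proper. So we may assume that $C_{I_j}\ne\{0\}$ for all $j$.

Choose a unit vector $v_j\in C_{I_j}$ of which $\nu_j$ is a nonnegative multiple, and put
\[
\Phi_t=\bigoplus_j\pi_{I_j,\sigma_j,\nu_j+tv_j}\quad(0\le t<\infty),\qquad\Phi_\infty=0 .
\]
Let $b\in C^*_r(G)$. We have $\|\nu_j+tv_j\|\ge\|\nu_j\|$, and $b_I\in C_0(C_I,\cB_I)$. So by properness the $j$th summand of $\Phi_t(b)$ tends to zero as $j\to\infty$, uniformly in $t$. Each summand is norm-continuous on $[0,\infty]$.

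After grouping the summands according to $n$, we obtain a homotopy of homomorphisms $E\to c_0\otimes\Cpt$. It ends at $0$. Up to conjugation by isometries, it starts at $\phi\oplus\phi'$ for some $\phi'$. Hence $[\phi]+[\phi']=0$.
\end{proof}

\subsection{The homotopy equivalence}

\begin{theorem}
\label{thm-homotopy}
If $G$ has no discrete series, then
\[
\alpha\otimes\id\colon C^*(G_0)\otimes\Cpt\longrightarrow C^*_r(G)\otimes\Cpt
\]
is a homotopy equivalence. If $G$ is noncompact and has discrete series, then these two algebras are not homotopy equivalent.
\end{theorem}

\begin{proof}
Suppose that $G$ has no discrete series. By Lemmas~\ref{lem-triangular} and \ref{lem-grouplike}, the map
\[
\alpha_*\colon[E,C^*(G_0)]\longrightarrow[E,C^*_r(G)]
\]
is bijective for $E=C^*_r(G)$ and for $E=C^*(G_0)$. Surjectivity in the first case gives a homomorphism
\[
\beta\colon C^*_r(G)\longrightarrow C^*(G_0)\otimes\Cpt
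\]
with $(\alpha\otimes\id)\beta\simeq\iota$. Then $(\alpha\otimes\id)\beta\alpha\simeq\iota\alpha=(\alpha\otimes\id)\iota$. So injectivity in the second case gives $\beta\alpha\simeq\iota$. Since $\iota\otimes\id_\Cpt$ is homotopic to an isomorphism, $\alpha\otimes\id$ has both a left and a right homotopy inverse.

Suppose that $G$ is noncompact and has discrete series. Then $C^*_r(G)\otimes\Cpt$ contains a nonzero projection, and this property is a homotopy invariant. On the other hand, $C^*(G_0)\otimes\Cpt$ embeds into $C_0(\lie s^*,\Cpt(L^2(K))\otimes\Cpt)$. The latter has no nonzero projection, since $\lie s^*$ is connected and noncompact.
\end{proof}

\begin{remark}
\label{rem-complex}
Let $G$ be connected and complex, of rank $r\ge1$. Then $C^*_r(G)\otimes\Cpt$ is the direct sum of the algebras $C_0(\lie a^*/W_\sigma,\Cpt)$, over the dominant characters $\sigma$ of a maximal torus of $K$; see \cite[Sec.\,3]{HR20}. The summands with $W_\sigma\ne1$ are contractible. So the theorem gives a homotopy equivalence
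\[
C^*(G_0)\otimes\Cpt\;\simeq\bigoplus_{\sigma\text{ dominant, regular}}C_0(\R^r,\Cpt).
\]
Every homomorphism $C_0(\R^{r'})\to C_0(\R^r,\Cpt)$ with $r'>r$ is null-homotopic \cite{Segal77}. So the homotopy type determines $r$, whereas $K$-theory determines only its parity.
\end{remark}

\section{Splitting the Regular Representation}
\label{sec-section}

If $\beta$ is a homotopy inverse to $\alpha$, then $(\widetilde\alpha\otimes\id)\beta$ is a section of $q$ up to homotopy. Homotopies do not in general lift through quotient maps. We shall lift this one by working with finitely many $K$-types at a time, near the infinitesimal characters of the tempered representations.

\subsection{A neighborhood of the tempered dual}
\label{subsec-neighborhood}

Fix a height projection $p$ and write
\[
\cA'=p\cA p,\qquad\cD'=p\cD p,\qquad\cB'=p\cB p .
\]
These are diagrams of unital algebras and unital homomorphisms, and the algebras $\cA'_I$ and $\cB'_I$ are finite-dimensional.

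For $\sigma\in\widehat R_I$ let $\chi(\sigma)$ be the infinitesimal character of $\pi_{I,\sigma,0}$. Let $\Lambda$ be the finite set of values that $\chi$ takes on the spectra of the algebras $\cB'_I$. By the Dauns--Hofmann theorem, the function
\[
z(\sigma)=\min\{\,1,\operatorname{dist}(\chi(\sigma),\Lambda)\,\}
\]
defines a central element of each $\cD'_I$. By fact (b) these elements are compatible with the maps $r_{JI}$, so $z$ is also a central multiplier of $|\cD'|$.

For $\varepsilon\ge0$ let $\cD^\varepsilon$ be the quotient of $\cD'$ by the ideals generated by $(z-\varepsilon)_+$. Then $|\cD^\varepsilon|$ is the quotient of $|\cD'|$ with spectrum $\{z\le\varepsilon\}$. Moreover $\cD^0_I$ is the direct limit of the $\cD^\varepsilon_I$ as $\varepsilon$ decreases to $0$. Denote by $\widetilde\alpha^\varepsilon\colon\cA'\to\cD^\varepsilon$ the morphism induced by $\widetilde\alpha$.

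\begin{lemma}
\label{lem-direct-summand}
The algebras $\cD^0_I$ are finite-dimensional. There is a decomposition of diagrams $\cD^0=\cB'\oplus\cN$, for which the projection onto $\cB'$ is induced by $q$.
\end{lemma}

\begin{proof}
By fact (a), $\cD^0_I$ has finitely many irreducible representations, all of them finite-dimensional. The tempered ones make up $\cB'_I$, and we let $\cN_I$ be the complementary summand. The maps $r_{JI}$ respect the two summands, by fact (b) and Lemma~\ref{lem-no-tempered}.
\end{proof}

\subsection{Local lifting}

Each algebra $\cD^0_I$ lifts to some $\cD^\varepsilon_I$, but there is no reason for the lifts to commute with the maps $r_{JI}$. We shall make them commute up to coherent homotopy, in the manner of Boardman and Vogt \cite{BV73}. The homotopies will then be carried out in collars along the walls of the chamber.

\begin{lemma}
\label{lem-extension}
Let $F$ be a finite-dimensional $C^*$-algebra and let $\varphi\colon F\to\cD^0_J$ be a unital homomorphism. Let $L^\varepsilon$ be the space of unital homomorphisms $F\to\cD^\varepsilon_J$ that lift $\varphi$. Then $L^\varepsilon$ is nonempty for small $\varepsilon>0$. Moreover, every continuous map from the boundary of a cube into $L^\varepsilon$ extends to a continuous map from the cube into $L^{\varepsilon'}$, for some $0<\varepsilon'\le\varepsilon$.
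\end{lemma}

\begin{proof}
A lift $\psi$ exists because finite-dimensional $C^*$-algebras are semiprojective \cite{Loring97}. It is unital once $\varepsilon$ is small enough. Given a family of lifts $\psi_x$ parametrized by the boundary of a cube, form
\[
w_x=\int_{U(F)}\psi_x(u)\psi(u)^*\,du .
\]
This element intertwines $\psi$ with $\psi_x$, and its image in $\cD^0_J$ is $1$. By compactness, after decreasing $\varepsilon$ we may assume that all the $w_x$ are close to $1$. The unitary part of $w_x$ is then $\exp(ih_x)$, where $h_x$ is self-adjoint, continuous in $x$, and zero in $\cD^0_J$. We have
\[
\psi_x=\exp(ih_x)\,\psi\,\exp(-ih_x).
\]
Now extend $h_x$ radially over the cube.
\end{proof}

For $\eta\ge0$, define $c_\eta\colon C_\emptyset\to C_\emptyset$ by replacing each coordinate $\nu_\gamma$ with $(\nu_\gamma-\eta)_+$ and leaving the central coordinates fixed. This proper map sends each closed face into itself. So $c_\eta^*f=f\circ c_\eta$ is an endomorphism of every realization. It depends continuously on $\eta$, and $c_0^*=\id$.

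\begin{lemma}
\label{lem-collar}
For some $\varepsilon>0$ there is a pointwise continuous family of homomorphisms
\[
\theta_t\colon|\cD^0|\longrightarrow|\cD^\varepsilon|\qquad(1\le t<\infty)
\]
such that $\theta_t$ lifts $c^*_{1/t}$ and $\theta_1\circ\widetilde\alpha^0$ is homotopic to $\widetilde\alpha^\varepsilon$.
\end{lemma}

\begin{proof}
Adjoin an element $*$ to $S$. Define diagrams $\cX$ and $\cY^\varepsilon$, indexed by the subsets of $S\cup\{*\}$, by
\[
\cX_I=\cD^0_I,\qquad\cX_{I\cup*}=\cA'_I,\qquad\cY^\varepsilon_I=\cY^\varepsilon_{I\cup*}=\cD^\varepsilon_I\qquad(I\subseteq S).
\]
The structure maps that delete $*$ are $\widetilde\alpha^0$ in $\cX$ and the identity in $\cY^\varepsilon$. There is a morphism $\varphi\colon\cX\to\cY^0$, equal to the identity on $\cX_I$ and to $\widetilde\alpha^0$ on $\cX_{I\cup*}$.

For $J\subseteq I\subseteq S\cup\{*\}$ we shall choose a continuous family of unital lifts of $r_{JI}\varphi_I$,
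\[
\psi_{JI}(x)\colon\cX_I\longrightarrow\cY^\varepsilon_J\qquad\bigl(x\in[0,1]^{I\setminus J}\bigr),
\]
such that for each $\gamma\in I\setminus J$,
\begin{equation}
\label{eq-coherence}
\psi_{JI}(x)=
\begin{cases}
r_{J,J\cup\gamma}\circ\psi_{J\cup\gamma,I}(x)&\text{if }x_\gamma=0,\\
\psi_{J,I\setminus\gamma}(x)\circ r_{I\setminus\gamma,I}&\text{if }x_\gamma=1 .
\end{cases}
\end{equation}
On the right-hand side the coordinate $x_\gamma$ is omitted.

If $*\in J$, take the constant family $r_{JI}\widetilde\alpha^\varepsilon$. It satisfies \eqref{eq-coherence} because $\widetilde\alpha^\varepsilon$ is a morphism of diagrams. For the remaining pairs use induction on the cardinality of $I\setminus J$. When $I=J$, choose any unital lift. Otherwise \eqref{eq-coherence} prescribes $\psi_{JI}$ on each facet of the cube, and by the inductive hypothesis the prescriptions agree where two facets meet. Lemma~\ref{lem-extension} extends them over the cube. In all, $\varepsilon$ is decreased finitely many times.

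Now let $f\in|\cD^0|$, $J\subseteq S$ and $\nu\in C_J$. Choose $I$, with $J\subseteq I\subseteq S$, so that $\nu_\gamma\le1$ for $\gamma\in I$ and $\nu_\gamma\ge1$ for $\gamma\notin I$. Then $c_1(\nu)\in C_I$, and we define
\begin{equation}
\label{eq-theta}
(\theta_1f)_J(\nu)=\psi_{JI}\bigl((\nu_\gamma)_{\gamma\in I\setminus J}\bigr)\bigl(f_I(c_1(\nu))\bigr).
\end{equation}
By the second case of \eqref{eq-coherence}, this does not depend on the choice of $I$, and so it is continuous in $\nu$. It vanishes at infinity. By the first case of \eqref{eq-coherence}, the functions $(\theta_1f)_J$ define an element of $|\cD^\varepsilon|$. The image of \eqref{eq-theta} in $\cD^0_J$ is $f_J(c_1(\nu))$. So $\theta_1$ is a homomorphism that lifts $c_1^*$.

For each fixed value of $x_*\in[0,1]$, the families $\psi_{J,I\cup*}$ with $J\subseteq I\subseteq S$ also satisfy \eqref{eq-coherence}. So the same formula defines a path of homomorphisms $|\cA'|\to|\cD^\varepsilon|$. At $x_*=1$ we obtain $\theta_1\widetilde\alpha^0$. At $x_*=0$ we obtain $\widetilde\alpha^\varepsilon c_1^*$, which is homotopic to $\widetilde\alpha^\varepsilon$.

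Finally, the scaling automorphisms $(\delta_tf)(\nu)=f(t\nu)$ act on every realization, and $\delta_tc_1^*\delta_t^{-1}=c^*_{1/t}$. Put $\theta_t=\delta_t\theta_1\delta_t^{-1}$.
\end{proof}

The maps $\theta_t$ need not converge as $t\to\infty$. We get around this by letting $t$ be a function of the central element $z$.

Let $X$ be a $C^*$-algebra with a central multiplier $z$, where $0\le z\le1$. Then $X$ is an algebra of sections over $[0,1]$, and for $b\in X$ the function $x\mapsto\|b(x)\|$ is upper semicontinuous. By a partition of unity argument, any section that can be locally approximated by elements of $X$ belongs to $X$. Let $X^\varepsilon$ be the restriction of $X$ to $[0,\varepsilon]$.

\begin{lemma}
\label{lem-reparametrize}
Let $E$ be separable, and let $\phi\colon E\to X$ and $\psi\colon E\to X^0$ be homomorphisms. Suppose that, for some $\varepsilon>0$, there is a pointwise continuous path of homomorphisms $\phi_t\colon E\to X^\varepsilon$, for $0\le t<\infty$, such that $\phi_0$ is the restriction of $\phi$ and
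\[
\lim_{t\to\infty}\phi_t(e)(0)=\psi(e)\qquad(e\in E).
\]
Then $\psi$ lifts to a homomorphism $E\to X$.
\end{lemma}

\begin{proof}
Choose a dense sequence $e_k$ in $E$ and lifts $b_k\in X$ of $\psi(e_k)$. Put $\eta_k(t)=\|\phi_t(e_k)(0)-\psi(e_k)\|$. By upper semicontinuity and compactness, there is a sequence $\varepsilon/2>x_1>x_2>\cdots$ tending to $0$ such that
\[
\|\phi_t(e_k)(x)-b_k(x)\|\le\eta_k(t)+1/n\qquad(k\le n,\ \ t\le n+1,\ \ x\le x_n).
\]
Choose a continuous nonincreasing function $t(x)$ on $(0,\varepsilon]$ that vanishes on $[\varepsilon/2,\varepsilon]$ and satisfies $t(x_n)=n$. Define
\[
s(e)(x)=
\begin{cases}
\psi(e)&x=0,\\
\phi_{t(x)}(e)(x)&0<x\le\varepsilon,\\
\phi(e)(x)&x\ge\varepsilon/2 .
\end{cases}
\]
This is a homomorphism in each fiber. Near any $x>0$ the section $s(e)$ can be approximated by elements of $X$, since $\phi_t(e)$ is norm-continuous in $t$. The estimate above shows that $\|s(e_k)(x)-b_k(x)\|\to0$ as $x\to0$. Hence $s(e_k)\in X$ for all $k$, and by density $s(E)\subseteq X$.
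\end{proof}

\begin{lemma}
\label{lem-corner-section}
Let $E=pC^*_{\mathrm{cts}}(G)p$. There is a homomorphism
\[
s_p\colon E\longrightarrow C^*(G)\otimes\Cpt
\]
such that $(q\otimes\id)s_p(e)=\iota(e)$ for all $e\in E$.
\end{lemma}

\begin{proof}
We omit the symbol $\otimes\id_\Cpt$. By Lemmas~\ref{lem-triangular} and \ref{lem-grouplike}, there is a homomorphism $\beta\colon E\to|\cA'|\otimes\Cpt$ for which $\alpha\beta$ is homotopic to $\iota\colon E\to|\cB'|\otimes\Cpt$. By Lemma~\ref{lem-direct-summand}, $\widetilde\alpha^0\beta$ is therefore homotopic to a homomorphism
\[
\psi\colon E\longrightarrow\bigl(|\cB'|\oplus|\cN|\bigr)\otimes\Cpt
\]
whose first component is $\iota$. Lemma~\ref{lem-collar} now gives homotopies
\[
\widetilde\alpha^\varepsilon\beta\;\simeq\;\theta_1\widetilde\alpha^0\beta\;\simeq\;\theta_1\psi .
\]
Continue these by the path $\theta_t\psi$, whose image in $|\cD^0|\otimes\Cpt$ converges to $\psi$ as $t\to\infty$. Lemma~\ref{lem-reparametrize}, with $X=|\cD'|\otimes\Cpt$ and $\phi=\widetilde\alpha\beta$, lifts $\psi$ to the required homomorphism.
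\end{proof}

\subsection{Construction of the section}

\begin{theorem}
\label{thm-section}
For every real reductive group $G$, the inclusion of $C^*_{\mathrm{cts}}(G)\otimes\Cpt$ into $C^*_r(G)\otimes\Cpt$ lifts to a homomorphism into $C^*(G)\otimes\Cpt$.
\end{theorem}

\begin{proof}
It remains to assemble the maps $s_p$, which we do using Hilbert modules \cite{Lance95}. Write $D=C^*(G)$, $B=C^*_r(G)$ and $Q=\ker q$.

The diagram $\cB$ is the $c_0$-direct sum of the subdiagrams on which $\chi$ is constant, and each of these involves only finitely many $\sigma$. So $C^*_{\mathrm{cts}}(G)$ is a countable direct sum $\bigoplus_\lambda B_\lambda$, and for each $\lambda$ there is a height projection $p$ such that $pB_\lambda p$ is a full corner in $B_\lambda$. Using the restriction of $s_p$ to that corner, form the Hilbert $D$-modules
\[
\cF_\lambda=B_\lambda p\otimes_{s_p}(\ell^2\otimes D)
\qquad\text{and}\qquad
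\cF=\ell^2\otimes\bigoplus_\lambda\cF_\lambda .
\]
They are countably generated. The algebra $B_\lambda=\Cpt(B_\lambda p)$ acts on $\cF_\lambda$ by compact operators, since $s_p$ takes values in the compact operators. So we have a homomorphism
\begin{equation}
\label{eq-left-action}
C^*_{\mathrm{cts}}(G)\otimes\Cpt\longrightarrow\Cpt(\cF).
\end{equation}
By Lemma~\ref{lem-corner-section}, $\cF_\lambda/\cF_\lambda Q\cong B_\lambda$ as bimodules. Hence $\cF/\cF Q$ is identified with the direct summand $\ell^2\otimes C^*_{\mathrm{cts}}(G)$ of $\ell^2\otimes B$, with its standard left action.

By the noncommutative Tietze theorem, the inclusion of this summand lifts to an adjointable contraction $T\colon\cF\to\ell^2\otimes D$. The operator $(1-T^*T)^{1/2}$ vanishes modulo $Q$. So we obtain an isometric module map
\[
\bigl(T,(1-T^*T)^{1/2}\bigr)\colon\cF\longrightarrow(\ell^2\otimes D)\oplus\cF Q .
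\]
Kasparov's stabilization theorem gives a unitary $W$ from the right-hand side onto $\ell^2\otimes D$. Modulo $Q$ it is a unitary operator on $\ell^2\otimes B$. The group of such operators is connected \cite{CH87}, so this one lifts to a unitary operator on $\ell^2\otimes D$. After composing $W$ with the inverse of the lift, we may assume that $W$ is the identity modulo $Q$.

We now have an isometric module map $\cF\to\ell^2\otimes D$ that reduces to the given inclusion modulo $Q$. It induces an embedding $\Cpt(\cF)\to D\otimes\Cpt$, and the composition of this with \eqref{eq-left-action} is the required lift.
\end{proof}

\subsection{The obstruction from the discrete series}

\begin{theorem}
\label{thm-no-section}
Suppose that $G$ is noncompact and has discrete series. Then there is a discrete series representation in which every projection of $C^*(G)\otimes\Cpt$ vanishes. Consequently $q\otimes\id$ has no homomorphic section.
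\end{theorem}

\begin{proof}
We use a family of representations that appears in Vogan's study of isolated points in the unitary dual \cite{VoganIsolated}. We construct it for the identity component of $G$, and then induce to $G$.

Choose positive roots for a compact Cartan subalgebra. Since $G$ is noncompact, some simple root $\gamma$ is noncompact. Let $\lie l\oplus\lie u$ be the corresponding standard parabolic subalgebra of $\lie g_\C$, for which the roots of $\lie l$ are $\pm\gamma$. The Levi subgroup $L$ has adjoint group $PSL(2,\R)$. For $0\le t\le1$ let $V_t$ be the spherical principal series of that adjoint group, with infinitesimal character $t\gamma/2$. All the composition factors of $V_t$ are unitarizable, and two of those of $V_1$ are in the discrete series.

The weight $\rho(\lie u)+t\gamma/2$ lies on the segment joining the half-sum of the positive roots to its reflection in $\gamma$. So it is positive on all the roots of $\lie u$, and $V_t$ is in the good range. In this range cohomological induction is exact, and it preserves irreducibility, unitarizability and discrete series \cite[Chs.\,VIII, IX, XI]{KV95}. It also takes standard modules to standard modules \cite[Thms.\,8.2.4 and 6.6.15]{Vogan81}. Hence the module obtained from $V_t$ has the character $\Theta_t$ of
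\[
\Ind_{P}^{G}\delta\otimes e^{t\nu},
\]
for a fixed proper parabolic subgroup $P$, a fixed discrete series representation $\delta$ and a fixed real $\nu\ne0$. So for every $t$ in the connected set $[0,1]\cup i[0,\infty)$, the distribution $\Theta_t$ is the character of a unitary representation $\pi_t$ of finite length. Moreover $\pi_1$ has a discrete series summand.

Let $e$ be a projection in $C^*(G)\otimes\Cpt$. After replacing it by an equivalent projection, we may assume that it lies in $M_n(pC^*(G)p)$ for some $n$ and some height projection $p$. The rank of $\pi_t(p)$ is finite and independent of $t$. So $\operatorname{Tr}\pi_t(e)$ is a uniform limit of functions $t\mapsto\Theta_t(f)$, with $f\in pC_c^\infty(G)p$. These functions are continuous, and they tend to $0$ as $t\to i\infty$. Being integer-valued, $\operatorname{Tr}\pi_t(e)$ vanishes identically. Hence $e$ vanishes in the discrete series summand of $\pi_1$.

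A section of $q\otimes\id$ would lift a nonzero projection from the corresponding direct summand of $C^*_r(G)\otimes\Cpt$, which is impossible.
\end{proof}

\end{document}
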